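\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}[theorem]{Result}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\UCN}{\bar\chi}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On the upper chromatic number of $\PG(n,q)$\\ over an arbitrary finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study colorings of the points of $\PG(n,q)$ in which no subspace of codimension $k$ is rainbow. For $k<n/2$ we determine the largest possible number of colors for every $q$. The lower bound coming from double blocking sets is sharp for $q\geq3$, and it is off by exactly $k$ for $q=2$. For all $n$, $k$ and $q$ we prove a stability theorem with gap $q^k/2-O(q^{k-1})$, the value predicted for prime $q$ by Bl\'azsik, H\'eger and Sz\H{o}nyi. We also determine the upper chromatic number of every Desarguesian plane, including those of prime order, in terms of its double blocking number, up to an error $O(\log q)$.
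\end{abstract}

\section{Introduction and results}

Let $\cH$ be a hypergraph on the point set $V$. A coloring of $V$ is \emph{rainbow-free} if every hyperedge contains two points of the same color. The \emph{upper chromatic number} $\UCN(\cH)$ is the largest number of colors occurring in such a coloring. This parameter comes from Voloshin's theory of mixed hypergraphs \cite{V}.

\begin{definition}
A \emph{$2$-transversal} of $\cH$ is a set having at least two points in each hyperedge, and $\tau_2(\cH)$ is the least size of one. A coloring is \emph{trivial} if one of its color classes is a $2$-transversal.
\end{definition}

Using one color on a smallest $2$-transversal and a new color on each remaining point gives the \emph{trivial bound}
\[\UCN(\cH)\geq |V|-\tau_2(\cH)+1.\]

For $1\leq k\leq n-1$, let $\cH(n,n-k,q)$ be the hypergraph of the points and the $(n-k)$-dimensional subspaces of $\PG(n,q)$. We write $\tau_2$ for $\tau_2(\cH(n,n-k,q))$, and $\theta_k=(q^{k+1}-1)/(q-1)$. One always has $\tau_2\geq2\theta_k$ \cite[Proposition 2.3]{BlHSz}, and for $k<n/2$ two disjoint $k$-spaces give equality. The first results concerned planes.

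\begin{result}[Bacs\'o, Tuza \cite{BT}]\label{BT}
If a projective plane $\Pi$ of order $q$ has $\tau_2(\Pi)=2(q+1)+e$, then $\UCN(\Pi)\leq q^2-q-e/2+o(\sqrt q)$.
\end{result}

\begin{result}[Bacs\'o, H\'eger, Sz\H{o}nyi \cite{BHSz}]\label{BHSz}
The trivial bound is sharp for $\PG(2,q)$ if $q>256$ is a square, and also if $q=p^h$ with $p\geq29$ prime and $h\geq3$ odd.
\end{result}

The same paper obtains sharpness up to an additive constant for large $q$, assuming that $\tau_2$ is below a fixed multiple $c_0q$ of the order with $c_0<8/3$. In higher dimensions, the best results we know of are the following.

\begin{result}[Bl\'azsik, H\'eger, Sz\H{o}nyi \cite{BlHSz}]\label{old}
Let $q=p^h$, $p$ prime. For $k<n/2$ the trivial bound is sharp if $q\geq17$, or if $q\geq13$ and $k\geq2$. Moreover, for $1\leq k\leq n-1$, every rainbow-free coloring of $\cH(n,n-k,q)$ with at least $\theta_n-2\theta_k+1-\delta$ colors is trivial in each of these cases:
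\begin{itemize}
\item[a)] $h=1$, $q\geq11$ and $\delta=\frac12\left((\sqrt2-1)q^k-3\theta_{k-1}-8\right)\geq0$;
\item[b)] $h\geq2$, $k\geq2$, $q\geq25$ and $\delta=\frac12(q^{k-1}-\theta_{k-2}-3)$;
\item[c)] $h\geq2$, $p\geq11$, $q^k\geq239$ and $\delta=\frac{q^k}{200}-\theta_{k-1}-\frac32$.
\end{itemize}
In cases a) and b), some color class contains two disjoint $k$-spaces.
\end{result}

Our first theorem settles the range $k<n/2$ over all finite fields. Over $\GF(2)$ it covers every $k$, and the answer is different.

\begin{theorem}\label{exact}
Let $1\leq k\leq n-1$.
\begin{itemize}
\item[a)] If $q\geq3$ and $k<n/2$, then $\UCN(\cH(n,n-k,q))=\theta_n-2\theta_k+1$.
\item[b)] If $q=2$, then $\UCN(\cH(n,n-k,q))=\theta_n-2\theta_k+k+1$.
\end{itemize}
\end{theorem}

We claim no novelty for the case $k=n-1$ of part b); binary spaces without rainbow lines are studied, for example, in \cite{Chun}.

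In \cite[Remark 3.12]{BlHSz} it is suggested that for prime $q$ the right stability gap is about $q^k/2$. Our main result confirms this, and gives the same gap for triviality with no condition on the field.

\begin{theorem}\label{stab}
Let $1\leq k\leq n-1$, let $q$ be any prime power, and put $\delta=\frac{q^k}{2}-2\theta_{k-1}-\frac32$. Every rainbow-free coloring of $\cH(n,n-k,q)$ with
\[N\geq\theta_n-2\theta_k+1-\delta=\theta_n-\tfrac52(q^k-1)\]
colors is trivial. If $q$ is an odd prime, then one of its color classes contains two disjoint $k$-spaces.
\end{theorem}

The coefficient $\frac12$ is best possible in the last assertion; see Remark \ref{sharp}. The theorem also gives new exact values for $k=n/2$.

\begin{corollary}\label{cor}
If $\tau_2\leq(5q^k-1)/2$, then $\UCN(\cH(n,n-k,q))=\theta_n-\tau_2+1$. This happens if
\begin{itemize}
\item[a)] $n=2k$ and $q=p^h$, where $p\geq7$ is a prime and $h\geq2$, or
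\item[b)] $n=2$, $k=1$ and $\GF(q)$ has a proper subfield of order at least $5$.
\end{itemize}
\end{corollary}

Part a) was proved in \cite{BlHSz} for $p\geq409$, and part b) extends Result \ref{BHSz}. The next theorem needs no information on $\tau_2$.

\begin{theorem}\label{log}
There is an absolute constant $K$ such that for all $1\leq k\leq n-1$ and all $q$,
\[\UCN(\cH(n,n-k,q))\leq\theta_n-\min\{\tau_2,3q^k\}+K\log(q^k).\]
\end{theorem}

In the plane a triangle shows that $\tau_2\leq3q$. Hence
\[\UCN(\PG(2,q))=\theta_2-\tau_2+O(\log q)\quad\mbox{for every } q.\]
For comparison, if $q>3$ is a prime then $\tau_2\geq\frac52(q+1)$ \cite{Ball}, so Result \ref{BT} leaves a gap of at least about $q/4$. More generally, if $k<2n/3$, there are three $k$-spaces with no common point, and their union is a $2$-transversal. So in this whole range the trivial bound is sharp up to $O(q^{k-1}+k\log q)$.

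Theorem \ref{stab} rests on a property of small double blocking sets. The terms in it are defined in the next section.

\begin{theorem}\label{conn}
Let $Y$ be a double $1$-blocking set of $\PG(n,q)$ with $|Y|\leq(5q+1)/2$. Then the bisecant graph of $Y$ is connected.
\end{theorem}

\section{Small double blocking sets}

\subsection{Preliminary notation and results}

\begin{definition}
A \emph{double $k$-blocking set} of $\PG(n,q)$ is a $2$-transversal of $\cH(n,n-k,q)$. A point of it is \emph{essential} if it cannot be removed, and the set is \emph{minimal} if every point of it is essential. A \emph{weighted} set is a multiset of points. The same terms apply to it, with all sizes counted with multiplicity and with removal meaning that a weight is lowered by one.
\end{definition}

Sets are not weighted unless we say so.

\begin{definition}
Let $Y$ be a double $1$-blocking set. A \emph{bisecant} is a hyperplane $H$ with $|H\cap Y|=2$. The \emph{bisecant graph} has the essential points of $Y$ as vertices, two of them being adjacent if they lie on a common bisecant.
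\end{definition}

\begin{result}[Harrach \cite{Harrach}]\label{Harrach}
A weighted double $1$-blocking set of $\PG(n,q)$ of size at most $3q$ contains exactly one minimal weighted double $1$-blocking set.
\end{result}

For a set without weights, this unique minimal subset is the set of essential points. The next two results are special cases of the cited theorems.

\begin{result}[Klein, Metsch {\cite[Theorem 11]{KM}}]\label{KM}
If $q\geq3$, every double $k$-blocking set of $\PG(n,q)$ of size $2\theta_k$ is the union of two disjoint $k$-spaces.
\end{result}

\begin{result}[Bl\'azsik, H\'eger, Sz\H{o}nyi {\cite[Theorem 1.9]{BlHSz}}]\label{prime}
If $p$ is an odd prime, every minimal double $k$-blocking set of $\PG(n,p)$ of size at most $(5p^k-1)/2$ is the union of two disjoint $k$-spaces.
\end{result}

\begin{result}[Sz\H{o}nyi--Weiner Lemma; see \cite{HT,WSz}]\label{SzW}
Let $u,v\in\GF(q)[B,M]$. Assume that $B^{\deg u}$ has a nonzero coefficient in $u$ and that $v(B,0)\neq0$. For $m\in\GF(q)$ put $k_m=\deg\gcd(u(B,m),v(B,m))$. Then
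\[\sum_{m\in\GF(q)}\max\{k_m-k_0,0\}\leq(\deg u-k_0)(\deg v-k_0).\]
\end{result}

\subsection{Proof of Theorem \ref{conn}}

We first count the bisecants through an essential point. The planar case is known, and we derive it from Result \ref{Harrach} by the argument of \cite[Lemma 3.7]{BlHSz}.

\begin{lemma}\label{degree}
Let $Y$ be a double $1$-blocking set of $\PG(n,q)$ and suppose that $s=3q+1-|Y|\geq1$. Then each essential point $P$ has at least $s$ neighbors in the bisecant graph, and lies on at least $1+(s-1)\theta_{n-2}$ bisecants.
\end{lemma}
\begin{proof}
First let $n=2$, allowing $Y$ to be weighted, and suppose that $P\in Y$ is on $r\geq1$ bisecants. On each of them add a point different from $P$ to $Y$. In the enlarged set the weight of $P$ can be lowered, while every double blocking subset of $Y$ keeps the full weight of $P$. So the enlarged set has two different minimal subsets, and Result \ref{Harrach} gives $r\geq s$.

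In general, fix a bisecant $H_0$ with $H_0\cap Y=\{P,P'\}$. Let $W$ be one of the $\theta_{n-2}$ hyperplanes of $H_0$ through $P$, and choose a hyperplane $O$ of $W$ missing $P$ and $P'$. Projection from $O$ maps $Y$ to a weighted double blocking set of the same size in a plane. By the planar case, at least $s$ bisecants contain $W$. A hyperplane other than $H_0$ contains at most one such $W$, which proves the second assertion. If we choose $W$ with $P'\notin W$, then the bisecants through $W$ give distinct neighbors of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
Here $s=3q+1-|Y|\geq(q+1)/2$. Suppose that the graph is disconnected. Then there is a nonzero real function $f$ on the points which is constant on each component, vanishes off the essential points, and has sum zero. Put $f(H)=\sum_{P\in H}f(P)$. Each point is on $\theta_{n-1}$ hyperplanes and each pair of points is on $\theta_{n-2}$, so the standard variance count gives
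\[\sum_Hf(H)^2=q^{n-1}\sum_Pf(P)^2.\]
If $H\cap Y=\{P,P'\}$, then $f(P)=f(P')$, and so $f(H)^2=2f(P)^2+2f(P')^2$. Summing over the bisecants only and using Lemma \ref{degree}, we get
\[q^{n-1}\geq2+2(s-1)\theta_{n-2}\geq2+(q-1)\theta_{n-2}=q^{n-1}+1,\]
a contradiction.
\end{proof}

\subsection{Almost double blocking sets in the plane}

This subsection is used only for Theorem \ref{log}. Let $X$ be a weighted set in $\PG(2,q)$ and put $x=3q-|X|$. The \emph{deficiency} of a line $\ell$ is $\max\{0,2-|\ell\cap X|\}$, and $\ell$ is \emph{deficient} if this is positive. Let $\Delta$ be the sum of all deficiencies. The \emph{index} of a point is the sum of the deficiencies of the lines through it. The following inequality and its proof are essentially those of H\'eger and Tak\'ats \cite{HT}; we need them with weights.

\begin{lemma}\label{index}
If a point $P\notin X$ has index $s\leq q$, then $\Delta\geq s(x-s)$. Consequently, if $\Delta>0$, then $\Delta\geq x/3$.
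\end{lemma}
\begin{proof}
Some line through $P$ is not deficient. Take it as the line at infinity, with $P=(1:0:0)$. Apply Result \ref{SzW} to
\[u=(B^q-B)^2,\qquad v=\prod_{(a:b:c)\in X}(cB+aM-b).\]
If $(1:m:0)\notin X$, then $2q-k_m$ is the total deficiency of the affine lines of slope $m$. Otherwise $v(B,m)=0$ and $k_m=2q$. Thus $k_0=2q-s$ and $\sum k_m\geq2q^2-\Delta$. We obtain $qs-\Delta\leq s(|X|-2q+s)$, which is the first claim.

For the second, take $P\notin X$ on a deficient line. Either $\Delta\geq s\geq x/3$, or $1\leq s<x/3\leq q$ and the first claim applies.
\end{proof}

We now show that it is expensive to cover the deficient lines by the secants of many small sets. The constants are not optimized. Put $K_0=150000$.

\begin{proposition}\label{tail}
Suppose $\Delta>0$. Let $D_1,\ldots,D_r$ be point sets with $|D_l|=c_l+1$, put $T=\sum c_l$, and assume that
\begin{itemize}
\item[a)] $1\leq c_l\leq T/300$ for all $l$;
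\item[b)] every deficient line contains two points of some $D_l$;
\item[c)] there are at most $150$ pairs $(l,P)$ with $P\in D_l$ such that $P$ lies in $X$ or in some $D_{l'}$ with $l'\neq l$.
\end{itemize}
Then $|X|+T\geq3q-K_0$.
\end{proposition}
\begin{proof}
We must show $x-T\leq K_0$, so assume $x>T$. Define a graph on the pairs $(l,P)$ with $P\in D_l$ as follows. For each deficient line, choose one $l$ and two points of $D_l$ on the line, and join the corresponding vertices by an edge whose weight is the deficiency of the line. Distinct lines give distinct edges, so the total weight is
\[\Delta\leq\sum c_l(c_l+1)\leq T^2/150<x^2/64.\]

Call a point \emph{heavy} if its index exceeds $x/4$. If we take $h\leq x/8+1$ heavy points, inclusion-exclusion gives $\Delta\geq hx/4-h(h-1)\geq hx/8$. Hence there are fewer than $\lceil x/8\rceil$ heavy points, and then the same inequality shows that there are at most $8\Delta/x$. Call a vertex $(l,P)$ \emph{bad} if it is counted in c) or $P$ is heavy, and \emph{good} otherwise. The number of bad vertices is $g\leq150+8\Delta/x$. Let $s$ be the largest index of the point of a good vertex, or $0$ if there is no good vertex. As $s\leq x/4\leq q$, Lemma \ref{index} yields
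\begin{equation}\label{low}
\Delta\geq s(x-s)\geq\tfrac34sx.
\end{equation}

The edges meeting bad vertices weigh at most $2gT/300\leq T+\Delta/9$ altogether. The edges between good vertices belonging to $D_l$ weigh at most
\[\min\{s(c_l+1)/2,\;c_l(c_l+1)\}\leq c_l(s/2+1);\]
use the first term if $c_l\geq s/2$ and the second otherwise. Therefore
\[\tfrac89\Delta\leq T(s/2+2)<x(s/2+2).\]
With \eqref{low} this gives $s\leq11$, then $\Delta<9x$, and then $g\leq221$.

Now count again. The edges belonging to $D_l$ that have a good end weigh at most $sc_l$. Indeed, either $D_l$ has at most $c_l$ good vertices, or all its vertices are good and the weight is at most $s(c_l+1)/2$. The edges with two bad ends weigh at most $g(g-1)<49000$. Thus $\Delta\leq sT+49000$. If $s\geq1$, then \eqref{low} gives $x-T\leq s+49000$. If $s=0$, then $x\leq3\Delta\leq147000$ by Lemma \ref{index}.
\end{proof}

\section{On the upper chromatic number of $\cH(n,n-k,q)$}

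\textbf{General notation and assumptions.} Let $\cC$ be a rainbow-free coloring of $\cH(n,n-k,q)$ with $N$ colors. Let $C_1,\ldots,C_m$ be its classes with more than one point. Put $c_i=|C_i|-1$, and order the classes so that $c_1\geq\dots\geq c_m$. The \emph{cost} of $\cC$ is
\[c=\theta_n-N=c_1+\dots+c_m.\]
The set $\cB=C_1\cup\dots\cup C_m$ is a double $k$-blocking set of size $c+m$. A trivial coloring has cost at least $\tau_2-1\geq2\theta_k-1$. We write $Q=q^k$.

\subsection{Proof of Theorem \ref{stab} and Corollary \ref{cor}}

The familiar embedding of a space as a subgeometry reduces the problem to hyperplanes. It takes the place of the Andr\'e--Bruck--Bose representation used in \cite{BlHSz}, and it creates no weights.

\begin{lemma}\label{lift}
Embed $\PG(n,q)$ in $\PG(n,Q)$ and give each new point its own color. The result is a rainbow-free coloring of $\cH(n,n-1,Q)$ with the same classes $C_1,\ldots,C_m$. A subset of $\PG(n,q)$ is a double $k$-blocking set of $\PG(n,q)$ if and only if it is a double $1$-blocking set of $\PG(n,Q)$.
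\end{lemma}
\begin{proof}
The linear forms on $\GF(Q)^{n+1}$ restrict to precisely the $\GF(q)$-linear maps $\GF(q)^{n+1}\to\GF(Q)\cong\GF(q)^k$. So every hyperplane meets $\PG(n,q)$ in a subspace of dimension at least $n-k$, and every $(n-k)$-space is such an intersection.
\end{proof}

In the rest of this subsection we work in $\PG(n,Q)$. The next lemma refines the count of monochromatic pairs in \cite[Lemma 3.5]{BlHSz}.

\begin{lemma}\label{union}
Let $\psi(t)=\min\left\{\frac{(t+1)Q^2}{2},\,1+(Q-1)\binom{t+1}{2}\right\}$. If $m\geq2$, then $\sum_i\psi(c_i)>Q^3$. In particular,
\begin{equation}\label{U1}
\sum_{i\geq1}c_i(c_i+1)>2Q^2
\end{equation}
and
\begin{equation}\label{U2}
\sum_{i\geq2}c_i(Q-1-c_i)<Q(c+1-2Q).
\end{equation}
\end{lemma}
\begin{proof}
Choose a linear form uniformly at random, the zero form included, and let $Z_i$ be the number of points of $C_i$ on which it vanishes. Some $Z_i$ is always at least $2$, and for the zero form all of them are. Hence $\sum\Pr(Z_i\geq2)>1$, and it suffices to show $\Pr(Z_i\geq2)\leq\psi(c_i)/Q^3$.

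Write $a=|C_i|$ and $Z=Z_i$. We have $\E Z=a/Q$, $\E\binom Z2=\binom a2/Q^2$ and $\E\binom Z3\geq\binom a3/Q^3$. Markov's inequality gives the first term of $\psi$. The second is exact for $a=2$. For $a\geq3$, note that $\alpha(z)=\left(\binom z2-1\right)/\binom z3=\frac{3(z+1)}{z(z-1)}$ is decreasing for $z\geq3$. So the indicator of $Z\geq2$ is at most $\binom Z2-\alpha(a)\binom Z3$, and taking expectations gives the second term.

Finally, \eqref{U1} follows from $\psi(c_i)\leq Q\binom{c_i+1}{2}$. For \eqref{U2}, use this for $i\geq2$ and the first term of $\psi$ for $i=1$.
\end{proof}

\begin{proposition}\label{js}
If $\cC$ is not trivial, there are integers $j\leq m$ and $s$ such that
\[j+s\geq3Q+1-c,\qquad1\leq s\leq Q/2,\qquad c_j\geq s.\]
\end{proposition}
\begin{proof}
If $|\cB|>3Q$, take $j=m$ and $s=1$. Otherwise let $\cB'$ be the minimal double $1$-blocking set in $\cB$, and let $j$ be the number of classes meeting it. As $\cC$ is not trivial, $j\geq2$. Obtain $Y$ from $\cB$ by deleting one point from each $C_i$ disjoint from $\cB'$. Then $|Y|=c+j\leq3Q$, and by Result \ref{Harrach} the essential points of $Y$ are those of $\cB'$. Put $s=3Q+1-|Y|\geq1$.

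A bisecant of $Y$ meets $Y$ in two points of $\cB'$, so it has at most one point in each class disjoint from $\cB'$. It is not rainbow, hence its two points in $Y$ have the same color. Thus each component of the bisecant graph of $Y$ is monochromatic. By Lemma \ref{degree}, each of the $j$ classes has at least $s+1$ points. The graph is disconnected, so Theorem \ref{conn} gives $2|Y|\geq5Q+2$, that is, $s\leq Q/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Suppose that $c\leq\frac52(Q-1)$ and $\cC$ is not trivial. Take $j$ and $s$ from Proposition \ref{js}. Then $j+s\geq(Q+7)/2$, and so $j\geq4$.

\noindent\textbf{Case 1: $j=4$.} Put $a=(Q-1)/2$. Then $c_4\geq s\geq a$ and $c\leq5a$. By convexity,
\[\sum c_i(c_i+1)\leq3a(a+1)+2a(2a+1)<2(2a+1)^2=2Q^2,\]
contradicting \eqref{U1}.

\noindent\textbf{Case 2: $j\geq5$.} From $3c_3+2s\leq c<3Q-s$ we get $s\leq c_i\leq Q-1-s$ for $3\leq i\leq j$. In particular, $s\leq(Q-1)/2$. Moreover,
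\[2c_2\leq c-(j-2)s\leq c-(j+s-3)\leq2Q-3,\]
so no term on the left of \eqref{U2} is negative. That sum is therefore at least
\[(j-2)s(Q-1-s)\geq\left(\frac{Q+3}{2}-s\right)s(Q-1-s).\]
On the interval $1\leq s\leq(Q-1)/2$ the last expression is a product of positive linear functions. It is thus log-concave, and takes its minimum at an endpoint. The endpoint values are $(Q+1)(Q-2)/2$ and $(Q-1)^2/2$. Both exceed $Q(Q-3)/2\geq Q(c+1-2Q)$, contradicting \eqref{U2}.

Hence $\cC$ is trivial. By Lemma \ref{lift}, some class contains a minimal double $k$-blocking set of $\PG(n,q)$. Its size is at most $c+1\leq(5Q-3)/2$, so for odd prime $q$ Result \ref{prime} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A coloring of cost at most $\tau_2-2\leq\frac52(Q-1)$ would be trivial by Theorem \ref{stab}, which is impossible. In case a), $\tau_2\leq2Q+2(Q-1)/(p-1)$ by \cite[Corollary 4.13]{DBHSzVdV}. In case b), if $r\geq5$ is the order of the subfield, then $q\geq25$, and $\tau_2\leq2(q+q/r+1)$ by \cite{Csajbok}. Both bounds are at most $(5Q-1)/2$.
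\end{proof}

\begin{remark}\label{sharp}
Let $q=p\geq5$ be a prime and $k<n/2$. In a $(k+1)$-space $\Sigma$, let $A$ be the cone with a $(k-2)$-dimensional vertex over a projective triangle. The latter is a planar blocking set with $\frac32(p+1)$ points, at most $(p+3)/2<p$ of which are collinear. Let $U$ be a $k$-space meeting $\Sigma$ in a single point, which is not in $A$. Then $A\cup U$ is a double $k$-blocking set of size $2\theta_k+\frac12(p^k+p^{k-1})$. Any $k$-space in it lies in $U$ or in $\Sigma$, and one in $\Sigma$ would give $p$ collinear points in the base of the cone. So the last assertion of Theorem \ref{stab} fails for $\delta=\frac12(p^k+p^{k-1})$.

We do not know the optimal gap for triviality alone. For $k<n/2$ it is less than $\theta_k-1$: splitting the union of three pairwise disjoint $k$-spaces into two classes of almost equal size gives a nontrivial rainbow-free coloring of cost $3\theta_k-2$.
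\end{remark}

\subsection{Proof of Theorem \ref{exact} for $q\geq3$}

We return to $\PG(n,q)$ and prove that $c\geq2\theta_k-1$ for all $1\leq k\leq n-1$. Together with the trivial bound, this gives part a). We use induction on $k$.

\begin{proposition}\label{base}
If $k=1$ and $q\geq3$, then $c\geq2q+1$.
\end{proposition}
\begin{proof}
Suppose $c\leq2q$, so that $\cC$ is not trivial. For $q\geq5$ this contradicts Theorem \ref{stab}. Let $q\in\{3,4\}$. The two points of $\cB$ on a bisecant have the same color, so Theorem \ref{conn} and Result \ref{Harrach} force $c+m>(5q+1)/2$. Hence $m\geq3$ and $c_i\leq2q-2$ for all $i$.

For $q=3$, the values $\psi(1),\ldots,\psi(4)$ are $3,7,13,21$. They satisfy $\psi(t)\leq6t-3$, so $\sum\psi(c_i)\leq36-9=27$. For $q=4$, the values $\psi(1),\ldots,\psi(6)$ are $4,10,19,31,46,56$. They satisfy $\psi(t)\leq(21t-13)/2$, so the integer $\sum\psi(c_i)$ is at most $\lfloor129/2\rfloor=64$. Both cases contradict Lemma \ref{union}.
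\end{proof}

The induction step averages over hyperplane sections. The next lemma holds for $q=2$ as well. Let $\varphi(t)=\frac{(q-1)t}{t+q-1}$. This function is increasing and concave for $t\geq0$, and $\varphi(0)=0$.

\begin{lemma}\label{section}
If the restriction of $\cC$ to each hyperplane has cost at least $b\geq0$, then $c>qb+\sum_i\varphi(c_i)$.
\end{lemma}
\begin{proof}
Let $\lambda$ be a uniformly random linear form on $\GF(q)^{n+1}$, vanishing on $Z_i$ points of $C_i$. Fix $P\in C_i$ and condition on $\lambda(P)\neq0$. Then $\lambda$ vanishes on any other given point with probability $1/q$, and on two given points with probability at most $1/q^2$. By the Cauchy--Schwarz inequality, the conditional probability of $Z_i\geq1$ is at least
\[\frac{(c_i/q)^2}{c_i/q+c_i(c_i-1)/q^2}=\frac{c_i}{c_i+q-1}.\]
Thus $q\Pr(Z_i\geq1)\geq1+\varphi(c_i)$, and
\[q\,\E\max\{Z_i-1,0\}=c_i+1-q\Pr(Z_i\geq1)\leq c_i-\varphi(c_i).\]
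The sum $\sum_i\max\{Z_i-1,0\}$ is the cost of $\cC$ on the kernel of $\lambda$, so it is at least $b$. This gives $c\geq qb+\sum\varphi(c_i)$, and in particular $c>b$. Since the zero form contributes $c$ rather than $b$, the inequality is strict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact} a)]
By Proposition \ref{base} we may assume $k\geq2$. Suppose that $c\leq2\theta_k-2$.

If $m\leq2$, then $|\cB|=c+m\geq2\theta_k$ forces $m=2$ and $|\cB|=2\theta_k$. By Result \ref{KM}, $\cB$ consists of two disjoint $k$-spaces $U_1$ and $U_2$. Given $P_1\in U_1$ and $P_2\in U_2$, there is a linear map onto $\GF(q)^k$ whose restrictions to $U_1$ and $U_2$ have kernels $P_1$ and $P_2$. Its kernel is an $(n-k)$-space meeting $\cB$ in these two points only, so they have the same color. Hence $\cB$ is monochromatic, contradicting $m=2$.

Let $m\geq3$. By induction, Lemma \ref{section} applies with $b=2\theta_{k-1}-1\geq2q+1$. In particular, $c\geq2q^2+q+1$. Concavity gives
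\[\sum\varphi(c_i)\geq2\varphi(1)+\varphi(c-2)\geq q+1-\frac2q-\frac{(q-1)^2}{2q^2+2q-2}>q,\]
because the last fraction is $2/11$ for $q=3$ and is always below $1/2$. Thus $c>qb+q=2\theta_k-2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{exact} for $q=2$}

We identify points with nonzero binary vectors. The plan is to project down to dimension $k+1$, where the hyperedges are lines. During this process some points lose their color, so we need the following lemma.

\begin{lemma}\label{binary}
Let $S$ be a point set of $\PG(d,2)$, $d\geq0$. Suppose that the points outside $S$ are colored with $N$ colors and no line disjoint from $S$ is rainbow. Then $N\leq|S|+d+1$.
\end{lemma}
\begin{proof}
We use induction on $d$; the cases $d=0$ and $N=0$ are clear. Fix $P\notin S$ and call its color white. The lines through $P$ are the points of a quotient space $\PG(d-1,2)$. They fall into four sets:
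\begin{itemize}
\item $F$: the lines meeting $S$ whose points outside $S$ are all white;
\item $M$: the other lines meeting $S$;
\item $Z$: the lines with three white points;
\item $G$: the other lines disjoint from $S$.
\end{itemize}
A line in $M\cup G$ carries exactly one color other than white; give it this color. Color the lines of $Z$ white. By averaging, the quotient has a hyperplane $H$ with $|M\cap H|\leq|M|/2$. Put $S'=F\cup(M\cap H)$. At least $N-1-|M\cap H|$ colors occur outside $S'$.

Suppose that $\{\ell_1,\ell_2,\ell_3\}$ is a rainbow line of the quotient disjoint from $S'$. It meets $H$, so it is not contained in $M$. We may therefore label it so that $\ell_3\in Z\cup G$ and neither $\ell_1$ nor $\ell_2$ is white. Choose $a_1\in\ell_1$ and $a_2\in\ell_2$ having the colors of these lines. The point $a_1+a_2\in\ell_3$ is white or has the color of $\ell_3$. Hence $\{a_1,a_2,a_1+a_2\}$ is a rainbow line disjoint from $S$, a contradiction.

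By induction, $N-1-|M\cap H|\leq|F|+|M\cap H|+d$. As $|F|+|M|\leq|S|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact} b)]
Color the points of a $(k+1)$-space by the position of their first nonzero coordinate, and give every other point its own color. No line of this subspace is rainbow, and every $(n-k)$-space contains one of its lines. The cost is $\theta_{k+1}-(k+2)=2\theta_k-k-1$.

We prove $c\geq2\theta_k-k-1$ by induction on $k$. We may start at $k=0$, where the whole space is the only hyperedge and the claim is $c\geq1$. Let $k\geq1$ and suppose that $c\leq2\theta_k-k-2$. Lemma \ref{section} with $b=2\theta_{k-1}-k$ and $\varphi(c_i)\geq\frac12$ gives $m<2k$.

By a \emph{configuration} in $\PG(d,2)$ we mean a set $S$ together with a coloring of its complement such that no $(d-k)$-space disjoint from $S$ is rainbow. Its \emph{weight} is $w=2|S|+\sum_C(|C|-1)$, the sum being over the color classes. A class is \emph{large} if it has at least two points. We claim that for each $d$ with $k+1\leq d\leq n$, there is a configuration with $w\leq c$ and at most $m$ large classes.

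For $d=n$ take $\cC$ and $S=\emptyset$. Suppose that we have one for some $d\geq k+2$. For a large class $C$, at most $|C|-1$ points $O$ satisfy $C+O=C$. Moreover,
\[|S|+\sum_{C\text{ large}}(2|C|-1)\leq2c+m<4\theta_k<\theta_d.\]
So there is a point $O$, outside $S$ and outside the large classes, such that $C^\circ=\{a\in C\colon a+O\notin C\}$ is nonempty for every large $C$. Let $\pi$ be the projection from $O$ and put
\[S'=\pi(S)\cup\bigcup_{C\text{ large}}\pi(C\setminus C^\circ).\]
Color the complement of $S'$ by the finest partition in which each $\pi(C^\circ)\setminus S'$ is monochromatic. There are at most $m$ large classes. Since $\pi$ is two-to-one on $C\setminus C^\circ$, the new weight is at most
\[2|S|+\sum_{C\text{ large}}\left(|C\setminus C^\circ|+|C^\circ|-1\right)=w.\]
A $(d-1-k)$-space disjoint from $S'$ lifts to a $(d-k)$-space disjoint from $S$, which contains two points of some large class $C$. Their images are not in $S'$, so both points lie in $C^\circ$. The images are therefore distinct and have the same color. This proves the claim.

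For $d=k+1$, let the configuration use $N'$ colors. By Lemma \ref{binary},
\[c\geq w=\theta_{k+1}+|S|-N'\geq\theta_{k+1}-k-2=2\theta_k-k-1,\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{log}}

By Lemma \ref{lift} we may again work with the hyperplanes of $\PG(n,Q)$. We show that
\begin{equation}\label{goal}
c\geq\min\{\tau_2,\,3Q-K_0\}-1-300\ln(3Q),
\end{equation}
which implies the theorem. We may assume $c\leq3Q$, and hence $|\cB|\leq6Q$.

Put $T_l=c_{l+1}+\dots+c_m$ and $c_{m+1}=T_m=0$. Let $i\geq0$ be the least index with $c_{i+1}\leq T_i/300$. For $l<i$ we have $T_l\geq1$ and $T_{l+1}<\frac{299}{300}T_l$, so $i\leq1+300\ln(3Q)$. Let $X=C_1\cup\dots\cup C_i$ and $T=T_i$, and call $C_{i+1},\ldots,C_m$ the \emph{small} classes. Then
\[c=|X|+T-i.\]
So \eqref{goal} holds if $X$ is a double $1$-blocking set of $\PG(n,Q)$, and also if $|X|+T\geq3Q-K_0$. Suppose that neither is the case; in particular, $3Q-|X|>K_0$. Call a hyperplane \emph{deficient} if it has at most one point in $X$. Such hyperplanes exist, and each contains two points of a small class. For $n=2$ this contradicts Proposition \ref{tail}. For $n\geq3$ we reach the same contradiction after a random projection.

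First we count the deficient hyperplanes. Fix one, $H_0$, and choose an $(n-3)$-space $O\subset H_0$ uniformly at random. With probability at least $1/2$ it misses $X$. In that event, Lemma \ref{index} applied to the projection of $X$ from $O$ shows that $O$ lies in more than $K_0/6-1>100$ deficient hyperplanes other than $H_0$. A given hyperplane $H\neq H_0$ contains $O$ with probability
\[\frac{Q+1}{Q^{n-1}+\dots+Q+1}\leq Q^{2-n}.\]
Hence there are at least $50Q^{n-2}$ deficient hyperplanes.

Now let $\pi\colon\GF(Q)^{n+1}\to\GF(Q)^3$ be a uniformly random linear map. Say that two distinct points \emph{collide} if their images are linearly dependent. This means that $\pi$ vanishes on a point of their line, so it has probability at most $(Q+1)/Q^3\leq2/Q^2$. We bound the probabilities of four events.
\begin{enumerate}
\item \emph{No line of $\PG(2,Q)$ pulls back to a deficient hyperplane.} Fix an equation for each of the $Q^2+Q+1$ lines. Their compositions with $\pi$ are uniform and pairwise independent. Each defines a deficient hyperplane with probability at least $50(Q-1)/Q^3$, so the expected number that do exceeds $40$. By Chebyshev's inequality, the event has probability at most $1/40$.
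\item \emph{The map $\pi$ vanishes on a point of $\cB$.} This has probability at most $6/Q^2<1/40$.
\item \emph{Two points of the same small class collide.} There are at most $\sum_{l>i}c_l^2\leq T^2/300\leq0.03Q^2$ such pairs, so the probability is at most $0.06$.
\item \emph{More than $72$ pairs of points of $\cB$ collide.} The expected number of colliding pairs is at most $36$, so the probability is at most $1/2$.
\end{enumerate}
Thus some $\pi$ avoids all four events. The weighted set $\pi(X)$ has size $|X|$ and has a deficient line. The images of the small classes keep their sizes, and every line deficient for $\pi(X)$ contains two points of one of them. At most $144$ points of $\cB$ take part in a collision, so condition c) of Proposition \ref{tail} holds as well. That proposition gives $|X|+T\geq3Q-K_0$, a contradiction. This proves \eqref{goal} and Theorem \ref{log}. \hfill$\Box$

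\begin{thebibliography}{99}

\bibitem{BHSz} G.~Bacs\'o, T.~H\'eger, T.~Sz\H{o}nyi, The 2-blocking number and the upper chromatic number of $\PG(2,q)$. \emph{J. Combin. Des.} \textbf{21} (2013).

\bibitem{BT} G.~Bacs\'o, Zs.~Tuza, Upper chromatic number of finite projective planes. \emph{J. Combin. Des.} \textbf{16} (2008).

\bibitem{Ball} S.~Ball, Multiple blocking sets and arcs in finite planes. \emph{J. London Math. Soc.} \textbf{54} (1996).

\bibitem{BlHSz} Z.~L.~Bl\'azsik, T.~H\'eger, T.~Sz\H{o}nyi, On the upper chromatic number and multiple blocking sets of $\PG(n,q)$. arXiv:1909.02867. Statement numbers refer to the arXiv version.

\bibitem{Chun} C.~Chun, J.~D.~Douthitt, W.~Ge, T.~Huynh, M.~E.~Kroeker, P.~Nelson, Rainbow triangles and the Erd\H{o}s--Hajnal problem in projective geometries. arXiv:2505.13781.

\bibitem{Csajbok} B.~Csajb\'ok, M.~R.~Kepes, E.~Robin, B.~S\'ogor, S.~Wang, E.~Williams, Small 3-fold blocking sets in $\PG(2,p^n)$. arXiv:2512.24689.

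\bibitem{DBHSzVdV} J.~De Beule, T.~H\'eger, T.~Sz\H{o}nyi, G.~Van de Voorde, Blocking and double blocking sets in finite planes. \emph{Electron. J. Combin.} \textbf{23}(2) (2016), \#P2.5.

\bibitem{Harrach} N.~V.~Harrach, Unique reducibility of multiple blocking sets. \emph{J. Geom.} \textbf{103} (2012).

\bibitem{HT} T.~H\'eger, M.~Tak\'ats, Resolving sets and semi-resolving sets in finite projective planes. \emph{Electron. J. Combin.} \textbf{19}(4) (2012), \#P30.

\bibitem{KM} A.~Klein, K.~Metsch, New results on covers and partial spreads of polar spaces. \emph{Innov. Incidence Geom.} \textbf{1} (2005).

\bibitem{V} V.~I.~Voloshin, On the upper chromatic number of a hypergraph. \emph{Australas. J. Combin.} \textbf{11} (1995).

\bibitem{WSz} Zs.~Weiner, T.~Sz\H{o}nyi, Proof of a conjecture of Metsch. \emph{J. Combin. Theory Ser. A} \textbf{118} (2011).

\end{thebibliography}

\end{document}
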